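\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Optimal transport bounds for all compactly supported states]{Optimal lower transport bounds for continuum Schr\"odinger operators and all compactly supported initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the non-orthogonality condition from the transport theorem of Damanik, Lenz and Stolz and improve its exponent. At a critical energy we find the best possible lower transport exponent for every growth rate of the transfer matrices, every moment, and every order of vanishing of the initial state. We do so both with and without time averaging, and show that the two answers differ below an explicit threshold.
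\end{abstract}
\maketitle

\section{Introduction}

Let $H=-d^2/dx^2+V$ act in $L^2(\R)$ or, with a Dirichlet condition, in $L^2(0,\infty)$. The potential is real and $\sup_x\int_x^{x+1}|V|<\infty$. For $p>0$ put
\[
m_f(t,p)=\bigl\||X|^{p/2}e^{-itH}f\bigr\|^2,\qquad
M_f(T,p)=\frac2T\int_0^\infty e^{-2t/T}m_f(t,p)\,dt,
\]
where $X$ is the position operator. The lower growth exponents with and without time averaging are
\[
\beta_f^-(p)=\liminf_{T\to\infty}\frac{\log M_f(T,p)}{\log T},\qquad
\gamma_f^-(p)=\liminf_{t\to\infty}\frac{\log m_f(t,p)}{\log t}.
\]

Suppose that the transfer matrices within distance $N$ of the origin are $O(N^\alpha)$ on sets of energies $A(N)$ which contain, and shrink to, a critical energy $E_0$. The main theorem of Damanik, Lenz and Stolz \cite[Theorems 1 and 2]{DLS}, which builds on \cite{DT1}, states that
\begin{equation}\label{old}
M_f(T,p)\ge c\,|B(T)|\,T^{\frac{p-3\alpha}{1+\alpha}},
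\end{equation}
where $B(T)$ is the $1/T$-neighborhood of $A(T^{1/(1+\alpha)})$. Here $f$ has compact support and must not be orthogonal to the solutions at $E_0$. A single energy thus gives $\beta_f^-(p)\ge(p-1-4\alpha)/(1+\alpha)$. In \cite[Section 7.2]{DLS} it is asked what happens when the overlap of $f$ with the solutions vanishes at $E_0$ to some finite order $k$. Every non-zero compactly supported state has such an order $k\ge0$.

We answer this question exactly. Throughout the paper,
\[
q=p-1-2\alpha-2k(1+\alpha).
\]
In Section~\ref{main} we extend and strengthen \eqref{old}, and we prove a counterpart that holds at every large time. For a single critical energy the outcome is
\begin{equation}\label{new}
\beta_f^-(p)\ge\Bigl(\frac q{1+\alpha}\Bigr)_+,\qquad
\gamma_f^-(p)\ge\Bigl(\min\Bigl\{\frac q{1+\alpha},\ q-2\alpha\Bigr\}\Bigr)_+ .
\end{equation}
In Sections~\ref{bounded} and~\ref{power} we construct, for each $\alpha\ge0$, one bounded potential for which both inequalities become equalities, for all $p$ and for a state of each order $k$. In particular, when $\alpha>0$ the optimal averaged bound can fail at individual times precisely in the range $0<q<2+2\alpha$. The cause is a nearly complete revival of the wave packet. We also find the optimal exponent $p-(2k+1)\theta$ for transfer matrices that are bounded in a window of width $N^{-\theta}$. Section~\ref{remarks} applies this to the Bernoulli-Anderson model.

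Let us place these results in the literature. For discrete operators, the one-energy exponent $(p-1-4\alpha)/(1+\alpha)$ is that of \cite{DT1}. It is improved in \cite{DST} given extra information on the spectral measure. Gerbuz \cite{G} obtains it for finitely supported states, again under a non-orthogonality condition. The method of \cite{GKT} is strongest for large sets of energies. For random polymers the exponent $p-\frac12$ and its optimality are due to \cite{JSS,JS}. The closest treatment of vanishing orders that we know is that of Nakano and Xia \cite{NX}. They find the averaged exponents of all finitely supported states in a particular discrete random model, and they divide the state by powers of the operator, as we do in Lemma~\ref{divide}. All these lower bounds are time-averaged. Chen and Li \cite{CL} prove ballistic bounds at every time for Jacobi operators, assuming an absolutely continuous component. We make no assumption on the spectral type.

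\section{The main results}\label{main}

We treat both geometries together. On the half-line, all spatial variables are non-negative and terms at negative points are omitted. Write $\ul\psi=(\psi,\psi')^t$, and let $M(x,y,z)$ be the matrix that maps $\ul u(y)$ to $\ul u(x)$ for solutions of $-u''+Vu=zu$. Let $u_{0,z}$ and $u_{1,z}$ be the solutions with data $(0,1)^t$ and $(1,0)^t$ at $0$.

For compactly supported $f\in L^2$, let $\hat f(z)=\int u_{0,z}f$ on the half-line, and $\hat f(z)=(\int u_{0,z}f,\int u_{1,z}f)$ on the line. This function is entire. By the eigenfunction expansion it is not identically zero if $f\ne0$. The multiplicity $k\ge0$ of its zero at $E_0$ is the \emph{order} of $f$ at $E_0$. The hypothesis of \cite{DLS} is $k=0$.

Given $\alpha\ge0$ and $C_0>0$, put
\[
P(L)=\{E\in\R:\|M(x,y,E)\|\le C_0L^\alpha\text{ for }|x|,|y|\le L\},\qquad
P(N,R)=\bigcap_{N\le L\le R}P(L).
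\]
In this section $p>0$ and $E_0\in\R$ are arbitrary, and $f\ne0$ is a compactly supported state of order $k$ at $E_0$.

\begin{theorem}\label{T1}
There are an interval $I$ around $E_0$ and $c>0$ such that for all large $T$, with $N=T^{1/(1+\alpha)}$, and for every $R\ge N$,
\[
M_f(T,p)\ge cT\Bigl(T^2R^{2\alpha-1-p}+\int_N^Rx^{2\alpha-p}dx\Bigr)^{-1}\int_B|E-E_0|^{2k}dE .
\]
Here $B$ is the $1/T$-neighborhood of $I\cap P(N,R)$.
\end{theorem}

The case $k=0$, $R=N$ is \eqref{old}. If $p>1+2\alpha$, the choice $R=N^{(p+1)/(p+1-2\alpha)}$ gives
\begin{equation}\label{better}
M_f(T,p)\ge c\,T^{\frac{p-\alpha}{1+\alpha}}\int_B|E-E_0|^{2k}dE .
\end{equation}
For example, if $k=0$ and the sets $A(N)$ decrease and have measure $N^{-\theta}$, then \eqref{better} raises the exponent $\frac{p-3\alpha-\theta}{1+\alpha}$ by $\frac{2\alpha}{1+\alpha}(1-\frac{\theta}{p+1-2\alpha})$.

\begin{theorem}\label{T2}
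There are an interval $I$ around $E_0$, $v\ge10$ and $c>0$ such that the following holds for all large $t$, with $N=t^{1/(1+\alpha)}$ and $R=vt$.

{\rm(a)} If $E_0\in P(N,R)$, then
\[
m_f(t,p)\ge ct^2\Bigl(\int_N^Rx^{1+2\alpha-q}dx\Bigr)^{-1}.
\]

{\rm(b)} Let $A=I\cap P(N,R)$, with the energies $|E-E_0|<1/(cN)$ removed if $k\ge1$. If $B$ is the $1/t$-neighborhood of $A$, then
\[
m_f(t,p)\ge ct^2\Bigl(\int_N^Rx^{1+4\alpha-p}dx\Bigr)^{-1}\int_B|E-E_0|^{2k}dE .
\]
\end{theorem}

We note that always
\begin{equation}\label{trivial}
\inf_t m_f(t,p)>0 .
\end{equation}
Indeed, take a real $\Phi\in C_c^\infty$ with $\Phi(H)f\ne0$. The functions $\Phi(H)^2e^{-itH}f$ are bounded in $L^2\cap L^\infty$. Pairing them with $e^{-itH}f$ and splitting at $|x|=\eps$ gives $\|\Phi(H)f\|^2\le C\eps^{1/2}+C\eps^{-p/2}m_f(t,p)^{1/2}$.

\begin{coro}\label{C1}
If $E_0\in P(L)$ for all large $L$, then \eqref{new} holds.
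\end{coro}

\begin{proof}
For $q>0$, use \eqref{better} with $B\supset(E_0-1/T,E_0+1/T)$, and evaluate the integral in Theorem~\ref{T2}(a). Both exponents are non-negative by \eqref{trivial}.
\end{proof}

\begin{coro}\label{C2}
Let $0<\theta\le1$. Suppose that for all large $L$ we have $\|M(x,y,E)\|\le C_0$ whenever $|x|,|y|\le L$ and $|E-E_0|\le L^{-\theta}$. Then $m_f(t,p)\ge ct^{p-(2k+1)\theta}$ for all large $t$. Hence $\beta_f^-(p)$ and $\gamma_f^-(p)$ are at least $(p-(2k+1)\theta)_+$.
\end{coro}

\begin{proof}
Take $\alpha=0$ in Theorem~\ref{T2}. Use (a) if $\theta=1$ and (b) if $\theta<1$.
\end{proof}

Neither corollary can be improved for any value of the parameters.

\begin{theorem}\label{T3}
On the half-line and on the line there are states $f_k\in C_c^\infty$, $k\ge0$, with the following properties, where $E_0=1$.

{\rm(a)} For each $\theta\in(0,1]$ there is a potential with $|V|\le1$, satisfying the hypothesis of Corollary~\ref{C2}, for which $f_k$ has order $k$ and $\beta^-_{f_k}(p)=\gamma^-_{f_k}(p)=(p-(2k+1)\theta)_+$ for all $k$ and all $p>0$.

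{\rm(b)} For each $\alpha\ge0$ there is a potential with $|V|\le1$, satisfying the hypothesis of Corollary~\ref{C1}, for which $f_k$ has order $k$ and gives equality in both parts of \eqref{new} for all $k$ and all $p>0$.
\end{theorem}

The rest of this section proves Theorems~\ref{T1} and~\ref{T2}, beginning with the lemmas. We write $\lesssim$ for inequality up to a constant factor. We use the standard local estimate
\begin{equation}\label{local}
|\ul\varphi(r)|\lesssim\|\varphi\|_{L^2(r-1,r+1)}+\|-\varphi''+(V-z)\varphi\|_{L^2(r-1,r+1)},
\end{equation}
which is uniform in $r$ and in bounded $z$.

We also use that $\cos(r\sqrt{H+a})$, where $H+a\ge0$, enlarges supports by at most $|r|$. As in \cite{CGT,R}, Fourier inversion then gives, for sets $U,U'$ at distance $d$,
\begin{equation}\label{wave}
\|1_UF(H)1_{U'}\|\le\int_{|r|\ge d}\Bigl|\int e^{-ir\eta}F(\eta^2-a)\,d\eta\Bigr|\,dr,
\end{equation}
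provided $F(\eta^2-a)$ and its Fourier transform are integrable.

\begin{lemma}\label{cone}
For each compact interval $J$ there is $v_0\ge1$ such that, for $\Phi\in C_c^\infty(J)$ and all $n$,
\[
\|1_Ue^{-isH}\Phi(H)1_{U'}\|\le C_nd^{-n}\quad\text{if }d=\mathrm{dist}(U,U')\ge\max(1,v_0|s|).
\]
For $d\ge1$ the same bound holds for $(1-\Phi(H))(H-E)^{-1}$, locally uniformly for $E$ in the interior of $\{\Phi=1\}$. Moreover, $\Phi(H)$ is bounded on $L^2((1+|x|)^pdx)$.
\end{lemma}

\begin{proof}
Integrate by parts repeatedly in \eqref{wave}. For large $v_0$ and $|r|\ge v_0|s|$, the phase $r\eta+s\eta^2$ has derivative of modulus at least $|r|/2$ on the support of $\Phi(\eta^2-a)$. The symbol of the second operator is smooth, and all its $\eta$-derivatives are integrable. The last claim follows from the case $s=0$ by Schur's test over unit intervals.
\end{proof}

\begin{lemma}\label{divide}
We have $f=(H-E_0)^kg$ with $g\in D(H^k)$ compactly supported and $\hat g(E_0)\ne0$.
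\end{lemma}

\begin{proof}
Suppose $\hat f(E_0)=0$, and let $f_1$ be the solution of $-f_1''+(V-E_0)f_1=f$ that vanishes near $+\infty$. By Green's formula, $f_1$ vanishes near $-\infty$ on the line, and $f_1(0)=0$ on the half-line. So $f_1\in D(H)$ and $\hat f=(z-E_0)\hat f_1$. Repeat this $k$ times.
\end{proof}

Fix a compact interval $I$ centered at $E_0$ on which $\hat g\ne0$. Fix $\Phi,\tilde\Phi\in C_c^\infty$ with $0\le\Phi\le1$, $\Phi=1$ near $I$, and $\tilde\Phi\Phi=\Phi$. Take $v_0$ from Lemma~\ref{cone} for an interval containing their supports, and let $v=10v_0$.

In the next two lemmas $N=t^{1/(1+\alpha)}$, $R=vt$ and $E\in I\cap P(N,R)$. Thus
\begin{equation}\label{w}
\|M(x,y,E)\|\le C_0w(y)\quad(|x|\le|y|\le R),\qquad w(y)=\max(N,|y|)^\alpha .
\end{equation}
A function is \emph{negligible} on a set if its $L^2$ norm there is $O(t^{-\infty})$, that is, $O(t^{-n})$ for all $n$, uniformly in $E$. We call $\varphi\in D(H)$ \emph{confined} if $\varphi$ and $H\varphi$ are negligible on $\{|x|\ge R-1\}$.

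\begin{lemma}\label{volterra}
Let $\varphi$ be confined and $h=(H-E)\varphi$. Then the transform of $h1_{\{|x|\le R\}}$ at $E$ is $O(t^{-\infty})$, and
\[
|\varphi(x)|\le\int_{|x|\le|y|\le R}\|M(x,y,E)\|\,|h(y)|\,dy+O(t^{-\infty})\qquad(|x|\le R).
\]
\end{lemma}

\begin{proof}
By \eqref{local}, $\ul\varphi(\pm R)=O(t^{-\infty})$. The first claim is Green's formula. The second is variation of constants, started at $\pm R$. In both, \eqref{w} controls the boundary terms.
\end{proof}

The next lemma is the key to Theorem~\ref{T2}. It concerns a time average of the wave function itself, from which the state at time $t$ can be recovered by applying $H-E$.

\begin{lemma}\label{key}
For each $K$ there are $c_0,c\in(0,1)$ with the following property. Let $\Theta(\xi)=\int_{-t}^te^{-is(\xi-E)}d\nu(s)$ satisfy $\Theta\ge0$, $\Theta(E)=1$ and $\|\nu\|\le K$. Then, for large $t$,
\[
G=\frac1t\int_0^te^{-is(H-E)}\Theta(H)\Phi(H)g\,ds\quad\text{satisfies}\quad\int_{c_0N\le|x|\le R}|x|^\alpha|G|\,dx\ge c .
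\]
\end{lemma}

\begin{proof}
We have $G=\Psi(H)g$, where $\Psi=\Theta\Phi\,(1-e^{-i\tau})/(i\tau)$ and $\tau=t(\xi-E)$. Put
\[
b=\frac{1-\Psi(H)}{H-E}\,g,\qquad\text{so that}\qquad(H-E)b=g-G.
\]
Both $G$ and $b-(1-\Phi(H))(H-E)^{-1}g$ are integrals of $e^{-isH}\Phi(H)g$ over $|s|\le2t$ against measures of mass $O(t)$. By Lemma~\ref{cone}, $G$ and $b$ are confined.

Let $S=\int_{|x|\le R}w|G|$. The first part of Lemma~\ref{volterra}, applied to $b$, gives $|\hat g(E)|\lesssim S+O(t^{-\infty})$, so $S\gtrsim1$. Since $g$ has fixed compact support, the second part gives $|b(x)|\lesssim1+S\lesssim S$ for $|x|\le R$.

If $\mu_g$ is the spectral measure of $g$, then
\[
|\mathrm{Im}\langle G,b\rangle|=\Bigl|\int\frac{\mathrm{Im}\,\Psi}{\xi-E}\,d\mu_g\Bigr|
=t\int\Theta\Phi\,\frac{1-\cos\tau}{\tau^2}\,d\mu_g\ge\frac t{2K}\|G\|^2 .
\]
Hence $t\|G\|^2\lesssim S\int_{|x|\le R}|G|+O(t^{-\infty})\lesssim N^{-\alpha}S^2$. As $t=N^{1+\alpha}$, it follows that
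\[
\int_{|x|\le c_0N}w|G|\le N^\alpha(2c_0N)^{1/2}\|G\|\le Cc_0^{1/2}S,
\]
with $C$ independent of $c_0$. For small $c_0$, at least half of $S$ therefore comes from $|x|\ge c_0N$. There $w\lesssim|x|^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $E\in B$, $z=E+i/T$ and $\psi=(H-z)^{-1}f$. Choose $E'\in P(N,R)$ with $|z-E'|\le2/T$, and $s$ with $\mathrm{supp}\,f\subset[-s,s]$. Green's formula gives
\[
|E-E_0|^k\lesssim|\hat f(z)|\lesssim|\ul\psi(s)|+|\ul\psi(-s)| .
\]
For $r\in[R/2,R]$ and $s\le x\le r$, variation of constants at the energy $E'$ gives, with $w$ as in \eqref{w},
\[
|\ul\psi(x)|\le C_0R^\alpha|\ul\psi(r)|+\frac{2C_0}T\int_x^rw|\psi| .
\]
Since $\int_0^Nw=T$, Gronwall's inequality absorbs the part of the integral below $N$. Thus
\[
|\ul\psi(s)|\lesssim R^\alpha|\ul\psi(r)|+\frac1T\int_N^Ry^\alpha|\psi(y)|\,dy .
\]
Square this, average over $r$, and use \eqref{local} and the Cauchy-Schwarz inequality. Treating $-s$ in the same way, we get
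\[
|E-E_0|^{2k}\lesssim\Bigl(R^{2\alpha-1-p}+T^{-2}\int_N^Rx^{2\alpha-p}dx\Bigr)\bigl\||X|^{p/2}\psi\bigr\|^2 .
\]
Now integrate over $B$ and use Kato's formula \cite[Lemma 2.3]{DLS},
\[
M_f(T,p)=\frac1{\pi T}\int_\R\bigl\||X|^{p/2}(H-E-i/T)^{-1}f\bigr\|^2dE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $F=e^{-itH}\Phi(H)f$. By Lemma~\ref{cone} and \eqref{trivial}, $\||X|^{p/2}F\|^2\lesssim m_f(t,p)$. Put $N_1=c_0N$ and $\Omega=\{N_1\le|x|\le R\}$. For confined $\varphi$ and $a\ge0$, Lemma~\ref{volterra} and Fubini's theorem give
\begin{equation}\label{hardy}
\int_\Omega|x|^a|\varphi|\lesssim\int_\Omega|x|^{a+1+\alpha}|(H-E)\varphi|+O(t^{-\infty}).
\end{equation}

(a) Use Lemma~\ref{key} with $E=E_0$ and $\Theta=1$. Each $(H-E_0)^jG$ is confined, and
\[
(H-E_0)^{k+1}G=\frac it\bigl(e^{itE_0}F-\Phi(H)f\bigr).
\]
The last term is negligible on $\Omega$. Applying \eqref{hardy} $k+1$ times yields
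\[
t\lesssim\int_\Omega|x|^{\alpha+(k+1)(1+\alpha)}|F|,
\]
and the Cauchy-Schwarz inequality proves (a).

(b) Fix a Schwartz function $\vartheta\ge0$ with $\vartheta(0)=1$ and Fourier transform supported in $|s|\le1/(4v_0)$. For $E\in A$ let
\[
r(\xi)=\Bigl(\frac{\xi-E_0}{E-E_0}\Bigr)^k,\qquad\Xi(\xi)=r(\xi)\,\vartheta(N_1(\xi-E)),\qquad\Theta=r\,\Xi ,
\]
with $r=1$ if $k=0$. We take $c\le c_0$, so that $N_1|E-E_0|\ge1$ if $k\ge1$. Then $r$ is a polynomial in $N_1(\xi-E)$ with coefficients bounded in terms of $k$ alone. So Lemma~\ref{key} applies to $\Theta$, with $K$ independent of $c_0$. The function $\tilde G=-it(E-E_0)^ke^{-itE}G$ satisfies
\[
(H-E)\tilde G=\Xi(H)F-e^{-itE}\,\Xi(H)\Phi(H)f .
\]

Let $L$ run through the numbers $2^jN_1\le3v_0t$ with $j\ge-1$. Put $F_L=1_{\{L\le|x|<2L\}}F$ and $W_L=\Xi(H)\tilde\Phi(H)F_L$. By Lemma~\ref{cone}, $(H-E)\tilde G-\sum W_L$ is negligible on $\Omega$. Write $W_L=Y_L+(H-E)Z_L$, where
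\[
Y_L=\vartheta(L(H-E))W_L,\qquad Z_L=\frac{1-\vartheta(L(H-E))}{H-E}\,W_L .
\]
Again by Lemma~\ref{cone}, $W_L$, $Y_L$ and $Z_L$ are negligible on $\{|x|\ge3L\}$. The spectral theorem gives
\[
\|Y_L\|+L^{-1}\|Z_L\|\lesssim d_L(E):=\|(1+L|H-E|)^{-1}F_L\| .
\]
Lemma~\ref{key}, together with \eqref{hardy} for $\varphi=\tilde G-\sum Z_L$, now shows that
\[
t|E-E_0|^k\lesssim\sum_LL^{3/2+2\alpha}d_L(E).
\]
Moving $E$ by at most $1/t$ increases the left side and decreases the right side by at most a bounded factor. So the inequality holds on all of $B$. Since $\int_\R d_L^2\,dE=2\|F_L\|^2/L$, taking norms in $L^2(B)$ gives
\[
t\Bigl(\int_B|E-E_0|^{2k}dE\Bigr)^{1/2}\lesssim\sum_LL^{1+2\alpha}\|F_L\|\lesssim\Bigl(m_f(t,p)\sum_LL^{2+4\alpha-p}\Bigr)^{1/2}.
\]
The last sum is comparable to $\int_N^Rx^{1+4\alpha-p}dx$.
\end{proof}

\section{Optimality: Basic setting and bounded transfer matrices}\label{bounded}

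We construct the examples on the half-line, with $|V|\le1$ and $V=0$ on $[0,2\pi]$. The examples on the line are obtained by extending $V$ evenly and the state oddly, which doubles all moments. Fix a non-zero $f_0\in C_c^\infty(0,1)$ with $f_0\ge0$. Since $\int f_0\sin x\,dx>0$, the state $f=f_k=(H-1)^kf_0$ has order $k$ at $1$, and it does not depend on $V$. By Corollaries~\ref{C1} and~\ref{C2}, only upper bounds on the moments are needed.

Write $u(x,z)=u_{0,z}(x)$, and let $\mu$ be the spectral measure for which $g\mapsto\hat g$ is unitary onto $L^2(\mu)$. We record three standard facts, with constants independent of $V$.

First, the diagonal Green function at $-2$ equals $\int u(x,E)^2(E+2)^{-1}d\mu$ and is at most $1/2$. With \eqref{local} this gives
\begin{equation}\label{mean}
\int_{[0,2]}|\ul u(x,E)|^2d\mu(E)\lesssim1\qquad(x\ge1).
\end{equation}
Second, apply \eqref{wave} with $a=2$ and $F(\xi)=e^{-it\xi}(\xi+3)^{-n}$ to $(H+3)^nf$. Writing $1_{>x}$ for the indicator of $(x,\infty)$, we get
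\begin{equation}\label{ballistic}
\|1_{>x}e^{-itH}f\|\le C_n\,x\,\bigl((1+t)/x\bigr)^n\qquad(x\ge2).
\end{equation}
So for $t\le T$ the region $x>T^{1+\eps}$ contributes $O(1)$ to $m_f(t,p)$, and
\begin{equation}\label{abel}
M_f(T/\log^2T,p)\le\sup_{0\le t\le T}m_f(t,p)+O(1).
\end{equation}
Third, suppose all transfer matrices at energy $1$ in an interval of length $\ell$ have norm at most $K$, and $K\ell|z-1|\lesssim1$. By Gronwall's inequality, those at energy $z$ differ from them by
\begin{equation}\label{gronwall}
O(K^2\ell|z-1|).
\end{equation}

The potentials are assembled from the pieces given by the next two lemmas.

\begin{lemma}\label{cell}
Every $S\in\mathrm{SL}(2,\R)$ near $\Id$ is the transfer matrix at energy $1$ of a potential on $[0,2\pi]$ that is bounded by $1$ and depends continuously on $S$. We call this piece an $S$-cell.
\end{lemma}

\begin{proof}
At the zero potential the transfer matrix is $\Id$, and its derivative in the direction $W$ is
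\[
\int_0^{2\pi}W(x)\begin{pmatrix}-\sin x\cos x&-\sin^2x\\ \cos^2x&\sin x\cos x\end{pmatrix}dx.
\]
This maps the span of $1,\cos2x,\sin2x$ onto the traceless matrices. Apply the inverse function theorem.
\end{proof}

\begin{lemma}\label{filter}
There are absolute constants $c,C$ such that for small $\delta>0$ there is a piece of potential, called a $\delta$-filter, with $|V|\le1$, length at most $C\delta^{-1}\log^2\delta$, and the following properties.

{\rm(i)} At energy $1$, the transfer matrix across it is $\Id$, and all transfer matrices inside it have norm at most $C$.

{\rm(ii)} If $\delta\le|\mathrm{Re}\,z-1|\le\delta^{-1/2}$ and $|\mathrm{Im}\,z|\le c\delta$, then some transfer matrix inside it at energy $z$ has norm at least $\exp(\log^2\delta)$.
\end{lemma}

\begin{proof}
Let $r=\lceil\log^2\delta\rceil$. We concatenate pieces that each satisfy (i). The constant $3/4$ on an interval of length $4\pi r$ gives (ii) for $\mathrm{Re}\,z\le1/2$.

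For $\omega^2\ge1/2$, $\omega\ne1$, consider $V=\eps\cos2\omega x$, of period $d=\pi/\omega$. Here $\eps=c_1\min(1,|\omega^2-1|)$ with a small absolute constant $c_1$, so that $\eps d\lesssim c_1|\sin d|$. At energy $1$, the matrix $M$ over one period is within $O(\eps d)$ of a rotation by the angle $d$. It preserves the quadratic form $\det(y,My)=\pm(1+O(c_1))|y|^2\sin d$. So all powers of $M$ have norm $1+O(c_1)$ and lie within $O(c_1)$ of a rotation. After any number of periods, a free interval of length at most $2\pi$ and one cell therefore restore the identity. This gives (i).

Now let $z=\omega^2+\zeta$ with $|\zeta|\le\eps/10$. The coefficients $a$ of a solution with respect to $e^{\pm i\omega x}$ obey
\[
a'=\frac{\eps\cos2\omega x-\zeta}{2i\omega}\begin{pmatrix}1&e^{-2i\omega x}\\-e^{2i\omega x}&-1\end{pmatrix}a .
\]
Over one period this gives the matrix $\Id+\frac{\eps d}{4\omega}\bigl(\mat0{-i}i0+Z\bigr)$, with $\|Z\|\le\frac15+O(c_1)\le\frac12$. It has an eigenvalue of modulus at least $1+\eps d/(8\omega)$. Hence a length $O(r\omega/\eps)$ produces norm at least $e^r$.

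Finally, cover $\{E\ge\frac12:\delta\le|E-1|\le\delta^{-1/2}\}$ with bounded overlap by intervals $|E-\omega^2|\le\eps/20$ centered in this set, and use one piece for each. The length bound follows from $\sum\omega/\eps\lesssim\delta^{-1}+\delta^{-3/4}$.
\end{proof}

The next lemma adapts the upper bounds of Damanik and Tcheremchantsev \cite{DT2,DT3}. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $\chi_\delta(E)=\chi((E-1)/\delta)$.

\begin{lemma}\label{stop}
Fix $\eps>0$. Let $0\le t\le T$ and $T^{\eps-1}\le\delta'\le\delta\le T^{-\eps}$. The following bounds are uniform in $V$.

{\rm(a)} Let $\rho=\chi_\delta$ or $\rho=\chi_\delta-\chi_{\delta'}$. Suppose that for each $E\in\mathrm{supp}\,\rho$ some transfer matrix inside $[1,L]$ at energy $E+i/T$ has norm at least $\Gamma$. Then
\[
\|1_{>L}e^{-itH}\rho(H)f\|\lesssim T^3/\Gamma+O(T^{-\infty}).
\]

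{\rm(b)} If $[1,L]$ contains a $\delta$-filter, then $\|1_{>L}e^{-itH}(1-\chi_\delta(H))f\|=O(T^{-\infty})$.
\end{lemma}

\begin{proof}
Let $z=E\pm i/T$, and let $\psi$ be the solution that is square integrable at infinity and has Wronskian $1$ with $u=u(\cdot,z)$. For $1\le a\le b$,
\[
\|u\|_{L^2(0,a)}\|\psi\|_{L^2(b,\infty)}=\|1_{>b}(H-z)^{-1}1_{(0,a)}\|\le T .
\]
Since $|V|\le1$, it follows that $Y:=|\ul u(a)||\ul\psi(b)|\le D:=CT(1+|z|)^2$. The same bound at the pairs $(a,a)$ and $(b,b)$ gives $|\ul u(b)||\ul\psi(a)|\le D^2/Y$. Therefore
\[
\|M(b,a,z)\|\le Y+|\ul u(b)||\ul\psi(a)|\le2D^2/Y .
\]
Green's formula gives $\|u\|^2_{L^2(0,a)}\le T|\ul u(a)|^2$ and $\|\psi\|^2_{L^2(b,\infty)}\le T|\ul\psi(b)|^2$. So if $\|M(b,a,z)\|\ge\Gamma$ with $b\le L$, then
\begin{equation}\label{res}
\|1_{>L}(H-z)^{-1}f\|\lesssim TY\lesssim T^3(1+|z|)^4/\Gamma .
\end{equation}

Next, apply the Cauchy-Pompeiu formula on the strip $|\mathrm{Im}\,z|\le1/T$ to $e^{-itz}\rho_n(z)$, where $\rho_n(E+iy)=\sum_{j\le n}\rho^{(j)}(E)(iy)^j/j!$ is the usual almost analytic extension. This writes $e^{-itH}\rho(H)$ as a boundary term plus an area term. The boundary term is an integral of $(H-E\mp i/T)^{-1}$ over $E\in\mathrm{supp}\,\rho$ with bounded coefficients. The area term has norm $O(T^{-n}\|\rho^{(n+1)}\|_1)=O(T^{2-\eps n})$. Since $n$ is arbitrary, \eqref{res} proves (a).

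For (b), let $\Lambda=\delta^{-1/2}/2$ and apply the same argument to $\rho=\chi_\Lambda-\chi_\delta$, with $\Gamma=\exp(\log^2\delta)$. The remainder $(1-\chi_\Lambda(H))f$ is $O(T^{-\infty})$, because $f$ lies in the domain of every power of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(a)}]
For each large $j$, place a $2^{-j}$-filter starting at $L_j=C(j^22^j)^{1/\theta}$, with $C$ so large that it ends before $L_{j+1}$. Let $V=0$ elsewhere.

The filters that meet $[0,L]$ have total length $O(L^\theta)$. Let $|E-1|\le L^{-\theta}$. By \eqref{gronwall}, the transfer matrices inside each of these filters are bounded, and the one across the $j$-th filter is $\Id+O(j^22^j|E-1|)$. The free intervals preserve $E|\psi|^2+|\psi'|^2$. So the hypothesis of Corollary~\ref{C2} holds.

For $|E-1|\le2\delta$ and $x\le c/\delta$, \eqref{gronwall} gives $u(x,E)=u(x,1)+O(c)$. The function $g=u(\cdot,1)1_{[0,c/\delta]}$ has $\|g\|^2\asymp c/\delta$, so for small $c$ we have $\hat g(E)\ge\|g\|^2/2$ at these energies. Parseval's identity then gives $\mu([1-2\delta,1+2\delta])\lesssim\delta$, and hence $\|\chi_\delta(H)f\|^2\lesssim\delta^{2k+1}$. By Lemma~\ref{stop}(b),
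\[
\|1_{>L_{j+1}}e^{-itH}f\|^2\lesssim2^{-(2k+1)j}\qquad(0\le t\le T,\ T^\eps\le2^j\le T^{1-\eps}).
\]
By monotonicity in $x$, $\|1_{>x}e^{-itH}f\|^2\lesssim T^{O(\eps)}x^{-(2k+1)\theta}$ for $1\le x\le T^{1+\eps}$. With \eqref{ballistic} we obtain $\sup_{t\le T}m_f(t,p)\lesssim T^{(p-(2k+1)\theta)_++O(\eps)}$. Now use \eqref{abel} and let $\eps\to0$.
\end{proof}

The case $\theta=1$ also proves Theorem~\ref{T3}(b) for $\alpha=0$.

\section{Optimality: Power-law growth}\label{power}

Let $\alpha>0$. We build $V$ in stages, indexed by the integers $n\ge n_0(\alpha)$. Each stage is a chain of long free intervals separated by short barriers. In odd stages the chain slows the wave down as much as the transfer matrix bound allows. In even stages we put its resonances on an arithmetic progression, which makes the wave return.

Suppose $V$ has been defined on an initial interval whose transfer matrix at energy $1$ is $\Id$. Stage $n$ depends on a large integer $\lambda$. The symbols $o$, $O$ and $\lesssim$ refer to $\lambda\to\infty$. They may depend on $n$, $p$, $k$ and the earlier stages, but not on later stages or on the parameters $s_j^\pm$ below.

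Put $N=\lambda^{n^3}$, $T=N^{1+\alpha}$ and $\delta=\lambda^{-2n^2-3}$. The index $j$ runs from $n^2$ to $j_*=n^3+n^2$. Call $j$ \emph{tuned} if $n$ is even and $j<n^3$. Let
\[
\ell_j=2\pi\lambda^{j+1},\qquad h_j=\lambda^{\alpha j},\qquad
\kappa_j=\begin{cases}\lambda^{\alpha n^2}&j\text{ tuned},\\ h_j&\text{otherwise},\end{cases}
\qquad a_j=\frac1{\ell_j\kappa_j}.
\]
Take parameters $s_j^\pm\in[1,3]$, equal to $1$ unless $j$ is tuned, and set
\[
K_j=\frac{\kappa_j}{(s_j^+s_j^-)^{1/2}},\qquad\phi_j=\frac{s_j^+-s_j^-}{\kappa_j},\qquad\sigma_j=\frac{\phi_jK_j^2}{h_j^2},\qquad S_\phi=\begin{pmatrix}1&0\\ \phi&1\end{pmatrix}.
\]
Note that $a_{j+1}\le a_j/\lambda$ and $|\sigma_j|\le2/h_j$.

A \emph{ramp} from level $h$ to level $h'$ consists of $r=\lceil\log^2\lambda\rceil$ cells, each with matrix $\mathrm{diag}(h/h',h'/h)^{1/r}$. The stage begins at level $1$, with a free interval of length $2\pi\lambda^{n^2}$ and an $S_\phi$-cell with $\phi=-\sum\sigma_j$. Then come the blocks $j=n^2,\dots,j_*$. Block $j$ consists of
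\begin{itemize}
\item a ramp up to level $h_j$, followed by a $\delta$-filter if $j=3n^2$;
\item a free interval of length $\ell_j$;
\item a ramp down to level $h_j/K_j\ge1$;
\item a second free interval of length $\ell_j$, and an $S_{\phi_j}$-cell.
\end{itemize}
The right endpoint $x_j$ of block $j$ satisfies $\lambda^{j+1}\le x_j\le\lambda^{j+2}$.

At level $h$ we use coordinates $(B,A)$ defined by $\ul\psi=(B/h,hA)^t$. At energy $1$ they are unchanged across ramps, free intervals and the filter, while the $S_{\phi_j}$-cell adds $\sigma_jB$ to $A$. The last level is $1$, so the whole stage has transfer matrix $\Id$.

The solution $u_{0,1}$ has $(B,A)=(0,1)$. In block $j$ the level lies in $[1,h_j]$, and $h_j\le x^\alpha$. There $u_{1,1}$ has $B=1$ and $|A|\le\sum_{i\ge j}|\sigma_i|\le4/h_j$. Hence, with an absolute constant $C$,
\[
|\ul u_{0,1}(x)|\le C(1+|x|)^\alpha,\qquad|\ul u_{1,1}(x)|\le C .
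\]
These bounds persist under even extension of $V$. Since $M(x,y,1)=M(x,0,1)M(y,0,1)^{-1}$, they imply the hypothesis of Corollary~\ref{C1}.

We now study $z=1+2\zeta$ for $\zeta$ in the discs $\Delta_j=\{|\zeta|\le\lambda^{-j-2}\}$. Put
\[
Q_j(\zeta)=\prod_{i=n^2}^j\Bigl(1-\frac\zeta{s_i^+a_i}\Bigr)\Bigl(1+\frac\zeta{s_i^-a_i}\Bigr),\qquad
\Pi_j(\zeta)=\prod_{i=n^2}^j\Bigl(1+\frac{|\zeta|^2}{a_i^2}\Bigr).
\]

\begin{lemma}\label{chain}
On $\Delta_j$ there is a matrix $P_j=\Id+o(1)$ such that the coordinates $(B_j,A_j)$ of $P_j\ul u(x_j,z)$ satisfy
\begin{equation}\label{asym}
A_j=Q_j+o(\Pi_j),\qquad B_j=O(|\zeta|\ell_jh_j^2\,\Pi_j).
\end{equation}
The function $A_j$ is analytic in $\zeta$, real for real $\zeta$, and continuous in the parameters. Also $|A_j|\le2|\ul u(x_j,z)|$.
\end{lemma}

\begin{proof}
Consider a ramp whose matrix at energy $1$ is $D=\mathrm{diag}(1/K,K)$ with $K\ge1$. Expanding the product of its $r$ cells shows that its matrix at $z$ is $\mat abcd=D+O(Kr|\zeta|)$. The determinant is $1$, so
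\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}K/d&b/K\\0&d/K\end{pmatrix}D\begin{pmatrix}1&0\\c/d&1\end{pmatrix}.
\]
Both outer factors are $\Id+O(r|\zeta|)$. They are analytic, real for real $\zeta$, and continuous in the parameters. Descending ramps are handled by exchanging the two coordinates. Let $P_j$ be the right-hand factor of the ramp that starts at $x_j$, and let $P_{j_*}=\Id$.

Attach all outer factors, the filter and the $S_\phi$-cells to the adjacent free intervals. Both $r$ and, in block $3n^2$, the length of the filter are $o(\ell_j)$, and $\zeta\ell_j=o(1)$. So the two free intervals of block $j$ acquire matrices
\[
S_\phi+\zeta\ell_j\bigl(\mat01{-1}0+o(1)\bigr),
\]
with $\phi=0$ and $\phi=\phi_j$ respectively. The factors $D$ leave $(B,A)$ unchanged. At level $h$ the displayed matrix acts by
\begin{align*}
B&\mapsto(1+o(1))B+(1+o(1))\zeta\ell_jh^2A,\\
A&\mapsto(1+o(1))A+\bigl(\phi-(1+o(1))\zeta\ell_j\bigr)h^{-2}B .
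\end{align*}

By \eqref{gronwall}, \eqref{asym} holds before the first block, with $j=n^2-1$ and empty products. Assume it for $j-1$. Since $\ell_{j-1}h_{j-1}^2=o(\ell_jh_j^2)$, after the first free interval of block $j$ we have
\[
A=Q_{j-1}+o(\Pi_{j-1}),\qquad B=\zeta\ell_jh_j^2\bigl(Q_{j-1}+o(\Pi_{j-1})\bigr).
\]
The second free interval, at level $h_j/K_j$, gives the bound on $B_j$ and
\[
A_j=\bigl(1+\phi_jK_j^2\ell_j\zeta-K_j^2\ell_j^2\zeta^2\bigr)Q_{j-1}+o(\Pi_j)=Q_j+o(\Pi_j).
\]
The last assertion holds because all levels are at least $1$.
\end{proof}

Let $D_i^\pm$ be the disc of radius $a_i/4$ about $\pm s_i^\pm a_i$. It lies in the annulus $a_i/2\le|\zeta|\le4a_i$. As $2\pi a_i$ is a fixed power of $\lambda$, for large $\lambda$ this annulus meets none of the circles $\partial\Delta_j$.

Outside the open discs $D_i^\pm$ with $i\le j$ we have $|Q_j|\asymp\Pi_j$. By Rouch\'e's theorem, $A_j$ has exactly one zero $\zeta_{ij}^\pm$ in each $D_i^\pm\subset\Delta_j$ with $i\le j$. Being unique, this zero is real and continuous in the parameters. The minimum principle for $A_j/(\zeta-\zeta_{ij}^\pm)$ gives
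\begin{equation}\label{lower}
|\ul u(x_j,z)|\gtrsim
\begin{cases}\Pi_j(\zeta)\,|\zeta-\zeta_{ij}^\pm|&\text{if }\zeta\in D_i^\pm\subset\Delta_j,\ i\le j,\\
\Pi_j(\zeta)&\text{elsewhere in }\Delta_j.\end{cases}
\end{equation}

\begin{lemma}\label{size}
Let $l\in[3n^2,n^3]$ be an index that is not tuned, and put $\delta_l=\lambda^{-(1+\alpha)l}$.

{\rm(a)} Let $\delta_l/2\le|\zeta|\le2\delta$, and let $j$ be the largest index with $j\le l+n^2$ and $\zeta\in\Delta_j$. Then $\Pi_j(\zeta)\ge N^{c_\alpha n}$, where $c_\alpha>0$ depends only on $\alpha$.

{\rm(b)} We have $\int_{|E-1|\le2\delta_l}|\hat f|^2d\mu\lesssim\lambda^{(q-p)l}$.
\end{lemma}

\begin{proof}
(a) Note that $j\ge2n^2$. If $j<l+n^2$, then $|\zeta|>\lambda^{-j-3}$. Since $a_i\le\lambda^{-i-1-\alpha n^2}$, we get $|\zeta|/a_i\ge\lambda^{\alpha n^2/3}$ for $0\le j-i\le\min(1,\alpha/2)n^2$. If $j=l+n^2$, then $|\zeta|/a_i\ge\lambda^{i-l}$ for $l\le i\le j$. In both cases $\Pi_j\ge\lambda^{c_\alpha n^4}$.

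(b) For $|\zeta|\le\delta_l$ we have $\zeta\in\Delta_l$, and $\zeta=o(a_i)$ for $i<l$. So $A_{l-1}=1+o(1)$ and $B_{l-1}=o(h_l^2)$. On the first free interval $[y,y+\ell_l]$ of block $l$, this gives $u(x,E)=h_l(\sin(x-y)+o(1))$. Parseval's identity for $\sin(x-y)1_{[y,y+\ell_l]}$ yields
\[
\mu([1-2\delta_l,1+2\delta_l])\lesssim(\ell_lh_l^2)^{-1}\le\lambda^{-(1+2\alpha)l}.
\]
Finally, $|\hat f|\lesssim\delta_l^k$ on this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(b)} for $\alpha>0$]
Fix $p$ and $k$, and let $n$ be large in terms of them. Let $0\le t\le T$ and $L=x_{4n^2}$. By Lemma~\ref{stop}(b),
\begin{equation}\label{far}
\|1_{>L}e^{-itH}(1-\chi_\delta(H))f\|=O(T^{-\infty}).
\end{equation}
Let $l$ be as in Lemma~\ref{size}, and let $z=E+i/T$ with $|E-1|\le2\delta$ and $|z-1|\ge\delta_l$. The zeros in \eqref{lower} are real, so Lemma~\ref{size}(a) gives
\begin{equation}\label{growth}
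\max_{j\le l+n^2}\|M(x_j,1,z)\|\gtrsim N^{c_\alpha n}/T .
\end{equation}
For $l=n^3$ we have $\delta_l=1/T$, so the condition $|z-1|\ge\delta_l$ is automatic. Lemma~\ref{stop}(a) and \eqref{far} then give $\|1_{>x_{j_*}}e^{-itH}f\|\lesssim T^4N^{-c_\alpha n}$. By \eqref{ballistic}, and since $n$ is large, the region $x>x_{j_*}$ contributes $O(1)$ to $m_f(t,p)$.

\smallskip
\emph{Odd stages.} For $3n^2\le l<n^3$, apply Lemma~\ref{stop}(a) to $\rho=\chi_\delta-\chi_{\delta_l}$, using \eqref{growth}. Together with \eqref{far} and Lemma~\ref{size}(b), this gives
\[
\|1_{>x_{l+n^2}}e^{-itH}f\|^2\lesssim\lambda^{(q-p)l}+T^8N^{-2c_\alpha n}\lesssim\lambda^{(q-p)l}.
\]
Summing over the blocks, we obtain
\begin{equation}\label{odd}
\sup_{0\le t\le T}m_f(t,p)\lesssim N^{5p/n}(1+N^q).
\end{equation}

\smallskip
\emph{Even stages.} Take $t=N\lambda^{\alpha n^2+1}\le T$. Then $ta_i\ge\lambda/2\pi$ for all tuned $i$. For such $i$, let $j(i)$ be the largest $j\le j_*$ with $D_i^\pm\subset\Delta_j$. It is at least $i$ and does not depend on the parameters. The map
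\[
(s_i^\pm)\longmapsto(\pm\zeta^\pm_{i,j(i)}/a_i)
\]
is continuous on the cube with sides $[1,3]$, and it moves each coordinate by at most $1/4$. By Brouwer's fixed point theorem, its image contains the cube with sides $[\frac32,\frac52]$. We may therefore choose the parameters so that
\[
\zeta^\pm_{i,j(i)}\in\frac\pi t\,\Z\qquad\text{for all tuned }i .
\]

Let $E=1+2\zeta$ be real, with $2/T\le|E-1|\le2\delta$. Then $\zeta$ lies in no disc $D_i^\pm$ with $i\ge n^3$. If it lies in a disc with tuned $i$, the index in Lemma~\ref{size}(a), for $l=n^3$, is $j(i)$. In either case of \eqref{lower} we conclude that
\[
|e^{-it(E-1)}-1|\lesssim tN^{-c_\alpha n}\max_j|\ul u(x_j,E)| .
\]
For $|E-1|\le2/T$, the left side is at most $2t/T$. By \eqref{mean} and Lemma~\ref{size}(b),
\[
\|(e^{-it(H-1)}-1)\chi_\delta(H)f\|^2\lesssim t^2N^{-2c_\alpha n}+(t/T)^2N^{q-p}\lesssim(t/T)^2N^{q-p}.
\]
This is the revival. Since $L\delta\ge\lambda$, \eqref{wave} gives $\|1_{>L}\chi_\delta(H)f\|=O(T^{-\infty})$. With \eqref{far} we get $\|1_{>L}e^{-itH}f\|^2\lesssim(t/T)^2N^{q-p}$. Therefore
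\begin{equation}\label{even}
m_f(t,p)\lesssim L^p+x_{j_*}^p(t/T)^2N^{q-p}\lesssim N^{(5p+2\alpha+2)/n}(1+N^{q-2\alpha}).
\end{equation}

\smallskip
The constants in \eqref{odd} and \eqref{even} do not depend on later stages, and they are uniform over those $p,k\le n$ for which $n$ is large enough. Choose $\lambda$ at stage $n$ larger than all of them, and let $n\to\infty$. Since $T=N^{1+\alpha}$, \eqref{odd} and \eqref{abel} show that $\beta_f^-(p)$ and $\gamma_f^-(p)$ are at most $q_+/(1+\alpha)$. Since $t\ge N$ in \eqref{even}, also $\gamma_f^-(p)\le(q-2\alpha)_+$. These bounds match \eqref{new}.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{The Bernoulli-Anderson model}
Let $V_\omega(x)=\sum_ng_{\omega_n}(x-n)$, where $g_0,g_1\in L^1(0,1)$ and the $\omega_n\in\{0,1\}$ are i.i.d. Suppose that $E_0$ is interior to the spectra of both periodic operators, that the two single-site transfer matrices commute at $E_0$, and that their rotation angles differ modulo $\pi$. By \cite[Theorem 4]{DLS} and the Borel-Cantelli lemma, almost surely the hypothesis of Corollary~\ref{C2} holds for every $\theta\in(\frac12,1]$. Hence, almost surely, every non-zero compactly supported $f$ satisfies
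\[
\beta_f^-(p)\ge\gamma_f^-(p)\ge p-\tfrac12-k\qquad\text{for all }p>0,
\]
where $k$ is its order at $E_0$. The bound on $\beta_f^-$ for $k=0$ is the one proved in \cite{DLS}.

\subsection{Open problems}
Theorem~\ref{T3} settles the two situations singled out in \cite[Corollaries 2.1 and 2.2]{DLS}: one energy with arbitrary $\alpha$, and a window of energies with $\alpha=0$. When $\alpha>0$ and the set of good energies is much larger than a single critical energy forces it to be, we do not claim that Theorems~\ref{T1} and~\ref{T2} are optimal. For a fixed set of positive measure, for instance, \cite{GKT} gives better averaged bounds for large $p$. Finding the optimal exponents between these two extremes remains open.

\end{document}
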